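# Global elimination of ambiguities in $\pi\pi$ phase shifts by Roy's equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniqueness theorems for the coupled $S$- and $P$-wave Roy equations with their exact kernels, without parameterizing or linearizing the phase shifts. Within explicit bounds on the phases, the solution is unique for the usual matching point of 0.8 GeV. For matching points up to 0.977 GeV it is fixed by one moment of the $P$-wave. No ambiguity of the "up-down" type, whatever its shape, can then survive at a given input and $P$-wave.

## 1 Introduction

Pion-pion phase shifts enter most dispersive calculations in low-energy hadron physics. They are known only indirectly, from production experiments whose analysis may have several solutions. Roy's equations [1] have long served to discard the spurious ones [2]. Kamiński, Leśniak and Loiseau [3] applied them to two sets of scalar-isoscalar phase shifts which are compatible below 0.74 GeV and differ by up to $45^\circ$ between 0.8 and 0.97 GeV. Their thirteen-parameter fits accepted the "down-flat" set and rejected the "up-flat" one. Numerical analyses of the equations have become very accurate [4–7]. A search within a parameterization, however, cannot show that no other solution exists.

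The multiplicity of solutions was studied by Pomponiu, Epele and Wanders [8,9], with results summarized in [10]. Their count gives no free parameter for a matching point between 0.78 and 0.86 GeV, and one between 0.86 and 1 GeV. This is the basis for regarding the solution at 0.8 GeV as unique [4,7]. The count concerns only the infinitesimal neighbourhood of a given solution. It also assumes that an associated linear system is not degenerate, and a similar proviso affects the $N/D$ treatment [11].

Results on finite differences are more limited. Gasser and Wanders [12] treated one channel without a left-hand cut. Pool [13] used a contraction argument below 0.68 GeV for small driving terms. Wanders [10] proved that an exactly "analytic" input has only one solution regular at the matching point, but noted that an input taken from experiment is not of this kind.

Here we prove that the local count bounds the multiplicity globally, throughout an explicit class of phase shifts, for the three coupled waves. To our knowledge this has not been shown before. The result reaches the energies where the up-down ambiguity occurs. We also determine the shape of any ambiguity left by the isoscalar equation alone. All constants are elementary integrals evaluated by hand.

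## 2 Roy's equations

We set the pion mass to one and write $\sigma=s-4$. The indices $i=0,1,2$ label the isoscalar $S$-wave, the $P$-wave and the isotensor $S$-wave. Below a matching point $s_0$,

$$
\mathrm{Re}f_i(s)=k_i(s)+\sum_{j}\mathrm{P}\!\!\int_4^{s_0}\!dx\,K_{ij}(s,x)\,\mathrm{Im}f_j(x)+d_i(s),
\qquad
f_i=\sqrt{\frac s\sigma}\,\frac{\eta_ie^{2i\delta_i}-1}{2i}. \tag{1}
$$

The *input* consists of the scattering lengths $a_0^0,a_0^2$ in the polynomials $k_i$, the inelasticities $\eta_i>0$, and the terms $d_i$ due to higher energies and higher waves. In a *solution*, $\delta_i$ and $f_i$ are Hölder continuous on $[4,s_0]$, with $\delta_i(4)=0$ and $f_i(4)=a_0^0,\,0,\,a_0^2$. Cusps at $s_0$ are allowed.

Let $\delta_i$ and $\delta_i'$ be two solutions with the same input. Define $\vartheta_i=(\delta_i+\delta_i')/\pi$, their mean in units of $90^\circ$. Then, exactly,

$$
f_i-f_i'=\sqrt{s/\sigma}\;\eta_i\,e^{i\pi\vartheta_i}\sin(\delta_i-\delta_i'). \tag{2}
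$$

For given $\vartheta_i$ the difference therefore solves a linear problem of the Muskhelishvili-Omnès type [14]. A different exact reduction to a linear problem was used for one channel in [12].

Put

$$
V_i(t)=\frac1\pi\int_4^{s_0}\frac{\mathrm{Im}\,[f_i(x)-f_i'(x)]\,dx}{x(x-4)(x-t)} . \tag{3}
$$

By the crossing-symmetric representation of the $S$- and $P$-wave terms [4], the differences $f_i-f_i'$ are the partial waves of

$$
A(s,t,u)=\tfrac13\left[W_0(s)-W_2(s)\right]+\tfrac12\left[W_2(t)+W_2(u)\right]+\tfrac32\left[(s-u)W_1(t)+(s-t)W_1(u)\right].
$$

Here $W_{0,2}(t)=t(t-4)V_{0,2}(t)$ and $W_1(t)=tV_1(t)$, and a factor $32\pi$ is omitted. Projecting with $t=-\sigma y$ gives

$$
f_i-f_i'=\sigma\,[\,sV_i(s+i0)+G_i(s)\,], \tag{4}
$$

$$
\begin{aligned}
G_0&=\mathcal A(V_0+5V_2)-2\mathcal BV_1,\\
G_1&=\tilde{\mathcal A}(V_0-\tfrac52V_2)-\tilde{\mathcal B}V_1,\\
G_2&=\mathcal A(V_0+\tfrac12V_2)+\mathcal BV_1,
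\end{aligned} \tag{5}
$$

where

$$
\mathcal AV=\frac23\int_0^1\!dy\,y(4+\sigma y)V(-\sigma y),\qquad
\mathcal BV=3\int_0^1\!dy\,y(4+2\sigma-\sigma y)V(-\sigma y).
$$

A tilde denotes an extra factor $1-2y$ in the integrand.

We use the norm $\|V\|=\max\,(4+w)|V(-w)|$, taken over $0\le w\le s_0-4$. It gives

$$
|\mathcal AV|\le\tfrac13\|V\|,\quad
|\tilde{\mathcal A}V|\le\tfrac16\|V\|,\quad
|\tilde{\mathcal B}V|\le\tfrac94\|V\|,\quad
|\mathcal BV|\le3.6\,\|V\| . \tag{6}
$$

The third bound follows from $y(4+2\sigma-\sigma y)\le(2-y)(4+\sigma y)$. The last holds for $s\le49$, because $3\int_0^1 dy\,y(4+2\sigma-\sigma y)/(4+\sigma y)$ increases with $\sigma$ and equals 3.58 at $\sigma=45$.

## 3 Input amplitudes

We impose conditions only on the mean phases.

**(a)** $0\le\vartheta_0<2$ and $\int_4^{s_0}\vartheta_0\,dx\le s_0-4$. There is a point $x_0\in(4,s_0]$ with $\vartheta_0\le1$ below it and $\vartheta_0\ge1$ above it.

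**(b)** $\vartheta_0\le s/26$ for $s\le26$.

**(c)** There is a point $x_1\in[30,32]$, with $x_1\le s_0$, such that $0\le\vartheta_1\le\min\{1,\sigma/[6(x_1-s)]\}$ below it and $1\le\vartheta_1\le7/4$ above it.

**(d)** $-s/120\le\vartheta_2\le0$ and $\vartheta_2(s_0)<0$.

These conditions accommodate the known phases. The down-flat fit of [3] gives $20^\circ$, $35^\circ$, $48^\circ$ and $59^\circ$ at $s=8,12,16,20$, where (b) allows $28^\circ$, $42^\circ$, $55^\circ$ and $69^\circ$. Condition (b) stops at 0.71 GeV, before the up and down data separate. Given (b) and $s_0\le49$, the integral condition in (a) holds whenever the mean phase averages less than $126^\circ$ above 0.71 GeV.

The $P$-wave fit of [3] has $x_1=30.87$ and obeys the bound below $x_1$, as follows from $\delta\le\tan\delta$. The physical $P$-wave phase reaches about $155^\circ$ at $s=49$, where $157.5^\circ$ is allowed. The isotensor phase used in [10] has moduli $7^\circ$, $10^\circ$ and $12^\circ$ at $s=12,16,20$, against limits of $9^\circ$, $12^\circ$ and $15^\circ$.

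*Omnès representation.* For $i=0,1$ let $\varphi_i$ equal $\vartheta_i$ below $x_i$ and $\vartheta_i-1$ above it. Let $\varphi_2=-\vartheta_2$. Since $0\le\varphi_i\le1$, the corresponding Omnès functions have nonnegative imaginary part in the upper half-plane. Hence [15]

$$
E_i(t)\equiv\exp\int_4^{s_0}\frac{\varphi_i\,dx}{x-t}=1+\int\frac{d\lambda_i(x)}{x-t},
\qquad
\frac1{E_i(t)}=1-\int\frac{d\nu_i(x)}{x-t}, \tag{7}
$$

with *positive* measures on $[4,s_0]$. For $i=0,1$ define

$$
H_i(t)=\frac{E_i(t)}{x_i-t}=\frac1{s_0-t}\exp\int_4^{s_0}\frac{\vartheta_i\,dx}{x-t},
\qquad
(R_iG)(t)=E_i(t)\int\frac{G(x)\,d\nu_i(x)}{x(x-t)} .
$$

There are then real constants $c_0,c_1$ such that

$$
V_i=c_iH_i+R_iG_i\quad(i=0,1),\qquad
V_2(t)=-\frac1{E_2(t)}\int\frac{G_2(x)\,d\lambda_2(x)}{x(x-t)} . \tag{8}
$$

To prove this, note that $(V_i+G_i/s)/H_i$ is real on the cut, by (2) and (4). Thus

$$
\mathrm{Im}(V_i/H_i)\,dx=\pi(x_i-x)(G_i/x)\,d\nu_i ,
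$$

and $(V_i-R_iG_i)/H_i$ has no discontinuity. At threshold, $1/H_i$ is bounded and $V_i=O(|t-4|^{\alpha-1})$ for some $\alpha>0$. At $s_0$, $V_i$ is at most logarithmic and $1/H_i=O(|t-s_0|^{1-\vartheta_i(s_0)})$. Both end-point singularities are weaker than poles, hence removable. The function is bounded at infinity, so it is constant. The same argument applies to $E_2V_2$, which vanishes at infinity.

By (d), $E_2(t)$ vanishes like a power as $t$ decreases to $s_0$. In this limit (7) and (8) give $\int d\lambda_2/(s_0-x)=1$ and

$$
\langle G_2\rangle=0,\qquad
\langle G\rangle\equiv\frac{s_0}{q}\int\frac{G(x)\,d\lambda_2(x)}{x(s_0-x)},\qquad q=E_2(0). \tag{9}
$$

Partial fractions show that $\langle1\rangle=1$ and $\langle x\rangle=s_0/q$. Equation (9) is the finite-difference form of the isotensor boundary condition of [10].

*Monotonicity.* Below, "increasing" and "decreasing" are meant in the weak sense. Let $\mathcal K$ be the cone of functions for which $V(-w)$ is nonnegative and decreasing in $w$, while $(4+w)V(-w)$ is increasing. We need three properties.

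**(i)** *If $V\in\mathcal K$, then $\mathcal AV$ and $\mathcal BV$ are nonnegative and increasing in $s$, and $\mathcal AV/s$ is decreasing. Moreover $|\tilde{\mathcal A}V|\le\frac12\mathcal AV$ and $|\tilde{\mathcal B}V|\le\frac13\mathcal BV$.*

The monotonicity holds for the integrands at fixed $y$. For the last two bounds, regard each integrand as a weight in $y$. The weight of $\mathcal A$ increases when divided by $y$ and decreases when divided by $y^2$, so the mean of $y$ lies in $[2/3,3/4]$. The weight of $\mathcal B$ increases when divided by $2-y$ and decreases when divided by $y$, so the mean lies in $[4/9,2/3]$.

**(ii)** *$H_0\in\mathcal K$ and $\|H_0\|\le1$. If $s_0\le34$, then also $H_1\in\mathcal K$.*

Clearly $H_i(-w)$ decreases. Because $1-\vartheta_i$ changes sign only at $x_i$,

$$
\frac{d}{dw}\ln[(4+w)H_i(-w)]=\int_4^{s_0}\frac{1-\vartheta_i}{(x+w)^2}\,dx\ge\frac{1}{(x_i+w)^2}\int_4^{s_0}(1-\vartheta_i)\,dx .
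$$

For $i=0$ this is nonnegative by (a), and $(4+w)H_0(-w)$ tends to 1 at infinity. For $i=1$ and $s_0\le34$, condition (c) gives $\int\vartheta_1dx\le\frac{28}6\ln7+7<s_0-4$.

**(iii)** *If $G$ is nonnegative, increasing and continuously differentiable, then $R_0G\in\mathcal K$.*

Define

$$
(TG)(s)=\frac{G(s)}s+\int d\nu_0\,\frac{G(x)/x-G(s)/s}{x-s}
=\frac{G(s)}{sE_0(0)}+\int\frac{d\nu_0}{x}\,\frac{G(x)-G(s)}{x-s}. \tag{10}
$$

Then $R_0G=\int TG\,d\lambda_0/(x-t)$. Indeed, for $G/x=1/(x-t')$ with $t'<4$, both sides equal $[E_0(t)/E_0(t')-1]/(t-t')$. Such poles span a dense subspace of $C^1[4,s_0]$, so the identity is general. The second form of (10) shows that $TG\ge0$. Finally, $1/(x-t)$ belongs to $\mathcal K$ for every $x\ge4$.

*$S$-wave bounds.* By (7), the functions

$$
r_0(w)=\frac{4+w}{w}\left[1-\frac{E_0(-w)}{E_0(0)}\right]=\frac1{E_0(0)}\int\frac{4+w}{x+w}\,\frac{d\lambda_0}{x},
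$$

$$
r_2(w)=\frac{4+w}{w}\left[\frac{E_2(0)}{E_2(-w)}-1\right]=E_2(0)\int\frac{4+w}{x+w}\,\frac{d\nu_2}{x}
$$

increase with $w$, and $r_0(w)<1$. Write $r_0,r_2$ for their values at $w=s_0-4$. Positivity of $\nu_0$ gives

$$
\|R_0G\|\le r_0\max|G| . \tag{11}
$$

Equation (8) can also be written

$$
(4+w)V_2(-w)=-\langle\kappa_wG_2\rangle,\qquad\langle\kappa_w\rangle=r_2(w), \tag{12}
$$

where $\kappa_w(x)\propto(s_0-x)/(x+w)$ is nonnegative and decreasing in $x$.

Since $\varphi_0\le\min(x/26,1)$ and $\varphi_2\le x/120$, we have $\ln q\le(s_0-4)/120$ and

$$
\ln\frac{E_0(0)}{E_0(-w)}\le\frac w{26}\ln\frac{26+w}{4+w}+\ln\frac{s_0(26+w)}{26(s_0+w)},\qquad
\ln\frac{E_2(0)}{E_2(-w)}\le\frac w{120}\ln\frac{s_0+w}{4+w}.
$$

The two right-hand sides are 0.7105 and 0.1582 for $(s_0,w)=(34,30)$. They are 0.9950 and 0.2444 for $(49,45)$. The resulting constants are listed in Table 1.

*$P$-wave bound.* We split off the dominant shape by writing

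$$
V_1=-cH_1+Y_1,\qquad c=-V_1(-24)/H_1(-24),
$$

and show that

$$
\|Y_1\|\le\varepsilon\max|G_1| . \tag{13}
$$

The point $-24$ is chosen to keep $\varepsilon$ small. From (8),

$$
|Y_1(-w)|\le\max|G_1|\;\frac{|w-24|}{x_1+w}\,E_1(-w)\int\frac{|x_1-x|}{x(x+24)}\,\frac{d\nu_1}{x+w}. \tag{14}
$$

Consider first $x<x_1$. For $\xi\le x_1$, let $E^\xi$ and $\nu^\xi$ be defined as in (7), with $\varphi_1$ cut off at $\xi$. The ratio $E_1/E^\xi$ is positive and increasing for $t<\xi$. Hence $E_1(-w)\,d\nu_1\le E^\xi(-w)\,d\nu^\xi$ on $[4,\xi)$, and

$$
E_1(-w)\int_{[4,\xi)}\frac{d\nu_1}{x+w}\le E^\xi(-w)-1\le E^{x_1}(-w)\int_4^\xi\frac{\vartheta_1\,dx}{x+w}.
$$

The decreasing function $(x_1-x)/[x(x+24)]$ is a positive superposition of the indicator functions of these intervals. By (c), this part of $E_1(-w)\int\cdots$ in (14) is at most $E^{x_1}(-w)J(w)$, where

$$
J(w)=\frac16\int_4^{32}\frac{(x-4)\,dx}{x(x+24)(x+w)} .
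$$

If $\Phi(w)=\int dm/(x+w)$ with a positive measure of mass $L$, Jensen's inequality in the variable $1/x$ gives $\Phi(w)\le L/[w+L/\Phi(0)]$. For $J$ one has $L=\frac19\ln2$ and $J(0)=\frac7{432}\ln2-\frac7{1152}$. Therefore $J(w)\le0.078/(15+w)$.

The function $\Phi(w)=E^{x_1}(-w)/(x_1+w)$ has the same form with $L=1$, by partial fractions and $E^{x_1}(x_1+0)\ge0$. Its value

$$
\Phi(0)=\tfrac14\exp\Big[-\int_4^{x_1}(1-\vartheta_1)\,\frac{dx}{x}\Big]
$$

is largest when $x_1=30$ and (c) is saturated. It is then below $e^{0.372}/30<1/20$. Thus $\Phi(w)\le1/(20+w)$.

For $x>x_1$, the first factor under the integral in (14) is at most $(s_0-30)/[s_0(s_0+24)]$. Also $E_1(-w)\int d\nu_1/(x+w)=E_1(-w)-1$. Using $\varphi_1\le3/4$ above $x_1$ and Bernoulli's inequality,

$$
\frac{E_1(-w)-1}{x_1+w}\le\frac1{20+w}\left[1+\frac{3(s_0-30)}{4(30+w)}\right]-\frac1{32+w}
\le\frac{12+\frac34(s_0-30)}{(20+w)(30+w)} .
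$$

Adding the two parts gives

$$
(4+w)|Y_1(-w)|\le\max|G_1|\;\frac{(4+w)|w-24|}{20+w}\left[\frac{0.078}{15+w}+\frac h{30+w}\right],
$$

with $h=0.031$ for $s_0\le34$ and $h=0.14$ for $s_0\le49$.

On $[0,45]$ the fraction before the bracket is bounded by both $0.36(15+w)$ and $0.22(30+w)$. For $w\le24$ these are quadratic inequalities with negative discriminant. For $w\ge24$ the ratios increase, so it suffices to check $w=45$. This proves (13) with $\varepsilon=0.0281+0.22h$.

**Table 1.** Upper bounds on the constants, with $z=r_0/(1-r_0/3)$.

| | $q$ | $r_0$ | $z$ | $r_2$ | $\varepsilon$ |
|---|---|---|---|---|---|
| $s_0\le34$ | 1.285 | 0.577 | 0.715 | 0.195 | 0.035 |
| $s_0\le49$ | 1.46 | 0.687 | 0.892 | 0.302 | 0.060 |

## 4 Results

**Theorem 1.** *Let two solutions of (1) have the same input and satisfy (a)–(d). They coincide in all three waves in each of the following cases.*

*I. $s_0\le34$ (0.814 GeV), and their mean isoscalar phase at $s_0$ is below $90^\circ$.*

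*II. $s_0\le49$ (0.977 GeV), and they give the same value of*

$$
I_P=\frac1\pi\int_4^{s_0}\frac{\mathrm{Im}f_1(x)\,dx}{x(x-4)(x+24)} .
$$

*Proof.* In case I we have $x_0=s_0$, and $(s_0-t)/E_0(t)$ vanishes like a power at $s_0$. Thus $\nu_0$ has no atom there, and dividing (8) by $H_0$ and letting $t\to s_0$ gives $c_0=0$. In case II, $V_1(-24)=0$ and hence $c=0$. Exchanging the two solutions if necessary, we may assume $c_0\ge0$ and $c\ge0$ in both cases.

We separate a main part, whose sign is known, from a remainder. Put $Q=c\,\mathcal BH_1$ and define $M$ by

$$
M=c_0H_0+R_0(\mathcal AM+2Q). \tag{15}
$$

The iteration of (15) converges by (6) and (11). By (i)–(iii) it stays in $\mathcal K$. The functions $F=\mathcal AM$ and $Q$ are therefore nonnegative and increasing.

Let $Y_0=V_0-M$ and $Y_2=V_2$, and define

$$
X_i=\|Y_i\|,\qquad d=\tfrac13X_0+3.6X_1+\tfrac16X_2,
$$

$$
n=\max(\langle F\rangle,\langle Q\rangle),\qquad p=\tfrac12F(s_0)+\tfrac13Q(s_0).
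$$

By (5) and (6), $G_2$ differs from $F-Q$ by at most $d$. Equation (9) then gives

$$
|\langle F\rangle-\langle Q\rangle|\le d. \tag{16}
$$

Since $\kappa_w$ decreases while $F$ and $Q$ increase, Chebyshev's inequality puts both $\langle\kappa_wF\rangle$ and $\langle\kappa_wQ\rangle$ in $[0,r_2n]$. From (12),

$$
X_2\le r_2(n+d). \tag{17}
$$

Subtracting (15) from (8) gives $Y_0=R_0[\mathcal A(Y_0+5Y_2)-2\mathcal BY_1]$, so

$$
X_0\le z\left(\tfrac53X_2+7.2X_1\right). \tag{18}
$$

Equations (5), (6), (13) and property (i) give

$$
X_1\le\varepsilon\left(p+\tfrac16X_0+\tfrac5{12}X_2+\tfrac94X_1\right).
$$

Inserting (18),

$$
X_1\le\varepsilon\,\frac{p+\left(\frac5{18}z+\frac5{12}\right)X_2}{1-\varepsilon\,(1.2z+2.25)} . \tag{19}
$$

It remains to bound $n$ and $p$ by $d$.

In case II, $Q=0$, and (16) gives $n\le d$. Since $F(x)/x$ decreases, $\langle F\rangle\ge F(s_0)\langle x\rangle/s_0=F(s_0)/q$. Thus $p\le0.73\,d$.

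In case I, replace $H_1(-\sigma y)$ in $Q(s)$ by the smaller value $H_1(-(s_0-4)y)$. The result is linear in $s$. Averaging it and taking the least favourable $y$, namely $y=0$, gives

$$
\langle Q\rangle\ge\frac{s_0/q-2}{s_0-2}\,Q(s_0)\ge\frac{Q(s_0)}{1.32},
$$

where we used $s_0\ge30$. From (15), $\|M\|\le2zQ(s_0)$, and so

$$
\langle F\rangle\le F(s_0)\le\tfrac23zQ(s_0)\le0.63\,\langle Q\rangle .
$$

Equation (16) now gives $n=\langle Q\rangle\le2.71\,d$, and $p\le0.755\,n\le2.05\,d$.

Applying (17), (19) and (18) in turn produces Table 2.

**Table 2.** Upper bounds in units of $d$.

| Case | $n$ | $p$ | $X_2$ | $X_1$ | $X_0$ | $\frac13X_0+3.6X_1+\frac16X_2$ |
|---|---|---|---|---|---|---|
| I | 2.71 | 2.05 | 0.724 | 0.0981 | 1.37 | 0.94 |
| II | 1 | 0.73 | 0.604 | 0.085 | 1.45 | 0.90 |

The quantity in the last column is $d$ itself. Hence $d=0$, so all $X_i$ and $p$ vanish. From $F(s_0)=Q(s_0)=0$ we obtain $M=0$ and $c=0$. Each $V_i$ then vanishes on an interval, and by analyticity everywhere. Equation (4) gives $f_i=f_i'$, and continuity gives $\delta_i=\delta_i'$. ∎

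The proof applies unchanged to the linearized equations, with $\vartheta_i=2\delta_i/\pi$. Their solution space has dimension zero in case I and at most one in case II, so no accidental degeneracy enlarges it. When $\delta_0(s_0)>90^\circ$, the local count [10] leaves one parameter. The single extra condition in case II matches that count.

The rejection of the up-flat data in [3] came from the isoscalar equation. For this equation alone we can describe every possible ambiguity, using only condition (a).

**Theorem 2.** *Let two sets of amplitudes satisfy the isoscalar equation in (1), with the same input and the same $\mathrm{Im}f_1$ and $\mathrm{Im}f_2$. Let $s_0$ be arbitrary and assume (a). Then, for $4<s<s_0$,*

$$
\eta_0\sin(\delta_0-\delta_0')=c_0\,\sigma^{3/2}s^{1/2}\,|H_0(s)|\,\chi(s), \tag{20}
$$

*where $\chi(s)$ lies between $1$ and $(s+x_0)/(2s)$. In particular, if the two phase shifts agree at one interior energy, they agree everywhere.*

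*Proof.* We may take $c_0\ge0$. Now $G_0=\mathcal AV_0$, so $V_0$ is the solution of (15) with $Q=0$. It belongs to $\mathcal K$. Since $r_0<1$ and $\|H_0\|\le1$, we have $\|V_0\|\le\frac32c_0$ and $0\le G_0\le\frac12c_0$.

By (i), $G_0$ increases and $G_0/s$ decreases. The two forms of (10) therefore give $0\le TG_0\le c_0/(2s)$. On the cut, (7) and (8) yield

$$
\frac{V_0+G_0/s}{H_0}=c_0+(x_0-s)\,TG_0(s).
$$

Combining this with (2) and (4) proves (20). Since $\chi>1/2$, an interior zero forces $c_0=0$. ∎

The weight in (20) is computed from the mean phase by one quadrature. As an illustration, take $\eta_0=1$, $s_0=48.3$ (0.97 GeV) and $\vartheta_0=\sigma/26$. Then $x_0=30$ and

$$
|H_0(s)|\propto\frac1{s_0-s}\left(\frac{s_0-s}{\sigma}\right)^{\sigma/26}.
$$

The weight at $s=39$ (0.87 GeV) is 1.04 times its value at $s=25$ (0.70 GeV), while $\chi(39)\le1\le\chi(25)$. For this mean phase, a splitting of $45^\circ$ at 0.87 GeV requires more than $42^\circ$ at 0.70 GeV. It cannot be confined to the upper part of the interval.

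## 5 Conclusions

Within the class (a)–(d), the three coupled Roy equations have at most one solution at the standard matching point of 0.8 GeV, provided the mean isoscalar phase there is below $90^\circ$. Up to 0.977 GeV they have at most one solution for each value of the $P$-wave moment $I_P$. Two different sets of isoscalar phase shifts therefore cannot both satisfy the equations with the same input and $P$-wave. This extends the rejection of one fitted alternative in [3] to every alternative in the class. It also turns the infinitesimal count of [8–10] into a bound on finite differences, with no smoothness requirement at the matching point.

The theorems compare exact solutions with a common input. They do not prove existence, and they do not cover matching points above the $K\bar K$ threshold in the coupled case. Deciding which measured set lies near the solution still requires data and an error analysis, as in [3–5].
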